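\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\res}{{\restriction}}
\newcommand{\set}[2]{\left\{#1 :\, #2\right\}}
\newcommand{\seqq}[2]{\left\langle #1 :\, #2\right\rangle}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\trcl}{trcl}
\DeclareMathOperator{\Col}{Col}

\title{Deep failure of choice from a homogeneous tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
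Grigorieff asked whether every $\ZF$ model between $V$ and a set-generic extension of $V$ is generated over $V$ by a set. Hayut and Shani showed that there is a counterexample inside $V[c]$ whenever $V$ is a model of $\ZF$ and $c$ is a Cohen real over $V$. Their model has unbounded Kinna--Wagner degree, and choice cannot be forced over it by a set forcing.

We give a short proof of their theorem which uses no iterated forcing. We define a homogeneous tree in $L$ and turn it into a family of sets by placing Cohen reals on its first level. The resulting model is analyzed by a back-and-forth argument and one lemma about supports.
\end{abstract}

\maketitle

\section{Introduction}

The $\ZF$ models that one usually meets between a ground model $V$ and a set-generic extension $V[G]$ are generated by a single set. That is, they have the form $V(A)$, the least transitive model of $\ZF$ which includes $V$ and has $A$ as an element. Grigorieff \cite[p.~471]{Grigorieff} asked whether there can be others.

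The first example was the Bristol model, conceived at a workshop in 2011 and constructed in detail by Karagila \cite{Bristol}. It lies between $L$ and a Cohen extension of $L$, and its construction uses combinatorial properties of the ground model. Hayut and Shani \cite{HS} removed all assumptions on the ground model. The purpose of this paper is to give a simpler proof of their result.

\begin{thm}[Hayut--Shani]\label{thm:main}
Suppose that $V\models\ZF$ and that $c$ is a Cohen real over $V$. There is a transitive model $M$ of $\ZF$, with $V\subseteq M\subseteq V[c]$, which differs from $V(A)$ for every $A\in V[c]$.
\end{thm}

\subsection{How badly choice fails}

The \emph{Kinna--Wagner degree} of a model of $\ZF$ is the least $\alpha$ such that, in the model, every set injects into $\Pow^\alpha(\Ord)$. It is \emph{unbounded} if there is no such $\alpha$. The case $\alpha=1$ goes back to \cite{KW}. Monro \cite{Monro} showed that the degree can exceed any given finite bound, and Shani \cite{Shani} continued Monro's construction through the countable ordinals. A second test, studied by Blass \cite{Blass}, is whether choice can be restored by set forcing. Our proof also yields the conclusions of \cite{HS} on both counts.

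\begin{thm}[Hayut--Shani]\label{thm:deep}
The model $M$ in Theorem~\ref{thm:main} can be chosen so that:
\begin{enumerate}
\item $M$ has unbounded Kinna--Wagner degree;
\item every set-generic extension of $M$ has an infinite Dedekind-finite set, and so fails to satisfy even countable choice.
\end{enumerate}
\end{thm}

We derive both theorems from one statement, Proposition~\ref{prop:key}. It gives, for arbitrarily large $\alpha$, an infinite set $A_\alpha\in M$ such that every partial function in $M$ from $\Pow^\alpha(V)$ to $A_\alpha$ has finite range. This is a strong failure of the principle $\mathrm{KWP}^*(V)$ of Karagila and Schilhan \cite{KS}. They proved that this principle characterizes the intermediate models of the form $V(A)$; we will not need their theorem.

\subsection{A sketch of the proof}

The shape of our sets is taken from \cite{HS}. The sets $A_\alpha$ are the levels of a tree. An element of $A_{\alpha+1}$ is a family of subsets of $A_\alpha$, a variant of Monro's step, and an element of a limit level is a branch. From \cite[Section~8]{HS} we also take the indexing of the tree by finitely supported sequences, the use of independent families from $L$, and the idea of making an initial segment of the construction countable.

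The difference is in the analysis. Hayut and Shani first obtain their sets from a class-length iteration, and prove indiscernibility by induction along it. They then imitate the sets in $V[c]$. A second induction, in which partially generic filters are shuffled by generic automorphisms, shows that the imitation comes from true generics for the iteration.

We work with Cohen forcing directly. The intended membership relation is described in advance by a structure $\T$ in $L$, which has an extension property like that of the random graph. To study the levels below $\theta$, we collapse $\theta$ by a filter $g$ generic over $V[c]$, and \emph{regard $V[g]$ as the ground model}. There the levels below $\theta$ form a countable structure, so back-and-forth provides many automorphisms. These permute the first level, hence act on Cohen forcing, and $c$ is still generic over $V[g]$. Thus the first $\theta$ stages of $M$ lie inside an ordinary symmetric extension of $V[g]$. This inclusion is all that we need; we never have to identify the stages exactly.

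Section~\ref{sec:prelim} lists the textbook facts that we use. Section~\ref{sec:tree} defines $\T$ and proves that it is homogeneous. In Section~\ref{sec:model} we define $M$, state Proposition~\ref{prop:key}, and deduce the theorems. The proposition is proved in Section~\ref{sec:supports}.

\section{Preliminaries}\label{sec:prelim}

We allow a predicate for the ground model in a set-generic extension; the axioms of $\ZF$ hold in this larger language. (Without choice the ground model need not be definable \cite{Chen}.) The symbol $V_\alpha$ always refers to the ground model $V$.

For a transitive set $v$, let $\Pow^0(v)=v$ and $\Pow^{\alpha+1}(v)=\Pow(\Pow^\alpha(v))$, with unions at limits. Let $\Pow^\alpha(\Ord)=\bigcup_{\eta\in\Ord}\Pow^\alpha(\eta)$, and similarly $\Pow^\alpha(V)=\bigcup_{\eta\in\Ord}\Pow^\alpha(V_\eta)$. The sets $\Pow^\alpha(v)$ increase with $\alpha$, and the relation $x\in\Pow^\alpha(v)$ is absolute between transitive models of $\ZF$. Every set of rank $\gamma$ is a subset of $\Pow^\gamma(v)$. The set $\Pow^{\gamma+\omega}(v)$ contains all of its finite subsets, and so is closed under ordered pairs.

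\subsection{Inner models}

We write $L(Z)$ for the least inner model of $\ZF$ which has $Z$ as an element. Thus $V(A)=\bigcup_{\xi\in\Ord}L(V_\xi\cup\trcl(\{A\}))$. For transitive $D$, each element of $L(D)$ is specified by an ordinal and finitely many elements of $D$. We use this standard fact in the following form.

\begin{fact}\label{fact:LD}
If $D$ is transitive and $X\in L(D)$, then for some ordinal $\eta$ there is in $L(D)$ a function from a subset of $\eta\times D^{<\omega}$ onto $X$.
\end{fact}

We also use the usual criterion for inner models, whose proof does not need choice.

\begin{fact}[{\cite[Theorem~13.9]{Jech}}]\label{fact:inner}
Let $M$ be a transitive class closed under the G\"odel operations. If every subset of $M$ is included in an element of $M$, then $M$ is an inner model of $\ZF$.
\end{fact}

\subsection{Symmetric extensions}

In a model $W$ of $\ZF$, let a group $\Gamma$ act by automorphisms on a poset $\P$, and let $\mathcal F$ be a filter of subgroups of $\Gamma$ which is closed under conjugation. The action extends to names by $\sigma\dot x=\set{(\sigma p,\sigma\dot y)}{(p,\dot y)\in\dot x}$. A name belongs to the class $\HS$ of hereditarily symmetric names if its stabilizer is in $\mathcal F$ and all names occurring in it are in $\HS$. For the following see \cite[Chapter~15]{Jech}, or \cite[Section~2]{KS2} for a treatment over $\ZF$.

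\begin{fact}\label{fact:sym}
The class $\HS$ is closed under $\Gamma$. If $p\Vdash\varphi(\dot x_1,\dots,\dot x_n)$ and $\sigma\in\Gamma$, then $\sigma p\Vdash\varphi(\sigma\dot x_1,\dots,\sigma\dot x_n)$. If $G\subseteq\P$ is generic over $W$, then $N=\set{\dot x^G}{\dot x\in\HS}$ is a transitive model of $\ZF$, and $W\subseteq N\subseteq W[G]$.
\end{fact}

For a set $X$ of names, $X^\bullet=\{1_\P\}\times X$ is the canonical name for the set of their values. We use the same notation for sequences.

\section{The tree}\label{sec:tree}

The definitions in this section are made in $L$.

\begin{defn}
A \textbf{node} of level $\alpha$ is a function $t\colon\alpha\to\Ord$ such that $t(\xi)\leq\omega+\xi$ for all $\xi<\alpha$, and $t(\xi)=0$ for all but finitely many $\xi$. Let $T_\alpha$ be the set of these nodes.

For $\alpha\geq1$, the \textbf{leaves} of a node $u\in T_{\alpha+1}$ are the pairs $(u,\eta)$ with $\eta<\omega+\alpha$. They are assigned level $\alpha+1$, the same as $u$. Let $K_{\alpha+1}$ be the set of leaves of this level.

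Let $\T$ be the class of all nodes and leaves, regarded as two disjoint sorts. Order the nodes by end-extension, and put each leaf of $u$ immediately above $u$, with nothing above the leaf.
\end{defn}

We write $|x|$ for the level of $x$. For $\beta\leq|x|$, let $x\res\beta$ be the unique node $t\leq x$ of level $\beta$. The \emph{children} of a node $t$ are the nodes of level $|t|+1$ above it; there are infinitely many.

Next we define a relation $E$ between $T_\alpha$ and $K_{\alpha+1}$, for each $\alpha\geq1$, by adapting the Ackermann--Rado presentation of the random graph \cite{Ackermann,Rado}. For a node $s$ let $\ell(s)$ be its last nonzero value, or $0$ if there is none. For a leaf let $\ell(u,\eta)=\eta$. Then $\ell$ maps $T_\alpha\cup K_{\alpha+1}$ into $\omega+\alpha$. Since nodes are finitely supported, $T_\alpha\cup K_{\alpha+1}$ has the same cardinality as $\omega+\alpha$. Let
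\[
e_\alpha\colon\omega+\alpha\to[T_\alpha\cup K_{\alpha+1}]^{<\omega}
\]
be the $<_L$-least map which takes every value infinitely often. For $s\in T_\alpha$ and $m\in K_{\alpha+1}$, put
\[
s\E m\iff m\in e_\alpha(\ell(s))\ \text{ or }\ s\in e_\alpha(\ell(m)).
\]
No other pairs are related by $E$.

\begin{lemma}[Extension property]\label{lem:ext}
Let $\alpha\geq1$.
\begin{enumerate}
\item If $r$ is a node with $|r|<\alpha$, and $Z\subseteq Y\subseteq K_{\alpha+1}$ are finite, then infinitely many $s\in T_\alpha$ above $r$ satisfy $\set{m\in Y}{s\E m}=Z$.
\item If $u\in T_{\alpha+1}$, and $Z\subseteq Y\subseteq T_\alpha$ are finite, then infinitely many leaves $m$ of $u$ satisfy $\set{s\in Y}{s\E m}=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a candidate we mean a node in $T_\alpha$ above $r$ in case (1), and a leaf of $u$ in case (2). Every nonzero $\eta<\omega+\alpha$ equals $\ell(x)$ for some candidate $x$. This is clear in case (2). In case (1), take $\xi$ with $|r|\leq\xi<\alpha$ and $\eta\leq\omega+\xi$, and extend $r$ by the value $\eta$ at $\xi$ and zeros elsewhere.

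Hence infinitely many candidates $x$ have $e_\alpha(\ell(x))=Z$. Any of them which lies outside the finite set $\bigcup_{y\in Y}e_\alpha(\ell(y))$ is as required.
\end{proof}

\begin{defn}
A subset of $\T$ is \textbf{closed} if it is the downward closure of a nonempty finite set. A \textbf{partial isomorphism} is a bijection between closed sets which preserves sorts and levels, and preserves $<$ and $E$ in both directions.
\end{defn}

A union of two closed sets is closed, and so is the part of a closed set consisting of the levels $\leq\alpha$. A closed set may be infinite, but it has finitely many nodes on each level and finitely many leaves in total. In particular it has only finitely many $E$-edges. This is the purpose of the leaves: if $E$ joined nodes to nodes, two long branches could interact at infinitely many levels.

\begin{lemma}\label{lem:step}
Let $\pi\colon S\to S'$ be a partial isomorphism and let $x\in\T$. Then $\pi$ extends to a partial isomorphism with domain $S\cup\set{y}{y\leq x}$.
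\end{lemma}

\begin{proof}
Assume $x\notin S$, and suppose first that $x$ is a node. Each of the finitely many generators of $S$ has a longest common initial segment with $x$, so there is a largest $r\in S$ below $x$.

Call $\beta$ \emph{active} if $S$ meets $K_{\beta+1}$, or equivalently if $S'$ does. There are finitely many active ordinals, and adding nodes does not change them. We may add the nodes $x\res\beta$ for active $\beta<|x|$ in increasing order, and then add $x$. So it suffices to treat the case that no $\beta$ with $|r|<\beta<|x|$ is active.

Choose a node $x'$ of level $|x|$ above $\pi(r)$ such that
\begin{itemize}
\item $x'\res(|r|+1)\notin S'$, and
\item $x'\E\pi(m)\iff x\E m$, for all $m\in S\cap K_{|x|+1}$.
\end{itemize}
If $|x|=|r|+1$, this is possible since Lemma~\ref{lem:ext}(1) offers infinitely many choices. Otherwise, apply that lemma above a child of $\pi(r)$ which is not in $S'$.

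Send $x\res\beta$ to $x'\res\beta$ for $|r|<\beta\leq|x|$. This preserves the order: the new chains are disjoint from $S$ and $S'$, and are attached to them at $r$ and $\pi(r)$ respectively. It preserves $E$ at the top of the chains by the choice of $x'$. The other new nodes have inactive levels, so they are not $E$-related to anything in $S$ or $S'$.

Now suppose that $x$ is a leaf of $u\in T_{\alpha+1}$. By the first case we may assume $u\in S$. By Lemma~\ref{lem:ext}(2) there is a leaf $x'\notin S'$ of $\pi(u)$ such that $\pi(s)\E x'\iff s\E x$ for all $s\in S\cap T_\alpha$. Send $x$ to $x'$.
\end{proof}

Let $\T_{<\theta}$ be the set of nodes and leaves of level less than $\theta$. An automorphism of $\T_{<\theta}$ is a permutation which preserves sorts and levels, and preserves $<$ and $E$ in both directions.

\begin{cor}[Homogeneity]\label{cor:hom}
Let $W\supseteq L$ be a model of $\ZF$ in which $\theta$ is countable. In $W$, every partial isomorphism between closed subsets of $\T_{<\theta}$ extends to an automorphism of $\T_{<\theta}$.
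\end{cor}

\begin{proof}
In $L$ the set $\T_{<\theta}$ injects into $\omega+\theta$, so it can be enumerated in type $\omega$ in $W$. Apply Lemma~\ref{lem:step} alternately to the map and to its inverse, so as to put the $n$th element into the domain and the range at step $n$, and take the union. Each extension is determined by the image of the element being added. We take the first image that works, so no choice is used.
\end{proof}

\section{The model in $V[c]$ (proof of Theorems~\ref{thm:main} and~\ref{thm:deep})}\label{sec:model}

Let $\P$ be the poset of finite partial functions from $T_1\times\omega$ to $2$. As $T_1$ is countably infinite in $L$, this is Cohen forcing, and $V[c]=V[G]$ for a $V$-generic filter $G\subseteq\P$.

\begin{defn}\label{def:names}
Define $\P$-names $\dot a_x$, for $x\in\T$, by recursion on the level, treating the leaves of each level before its nodes:
\begin{itemize}
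\item $\dot a_t=\set{(p,\check n)}{p(t,n)=1}$ if $t\in T_1$;
\item $\dot a_m=\set{\dot a_s}{s\E m}^\bullet$ if $m$ is a leaf;
\item $\dot a_u=\set{\dot a_m}{m\text{ is a leaf of }u}^\bullet$ if $u\in T_{\alpha+1}$ and $\alpha\geq1$;
\item $\dot a_t=\seqq{\dot a_{t\res\beta}}{\beta<\lambda}^\bullet$ if $t\in T_\lambda$, where $\lambda$ is $0$ or a limit.
\end{itemize}
In $V[G]$, let $a_x=\dot a_x^G$ and $A_\alpha=\set{a_t}{t\in T_\alpha}$. Put
\[
M_\theta=L\bigl(\seqq{(V_\alpha,A_\alpha)}{\alpha<\theta}\bigr),
\qquad
M=\bigcup_{\theta\in\Ord}M_\theta .
\]
\end{defn}

\begin{lemma}\label{lem:inj}
The map $t\mapsto a_t$ is injective on each $T_\alpha$. In particular, $A_\alpha$ is infinite for $\alpha\geq1$.
\end{lemma}

\begin{proof}
Level $0$ has one node, and for level $1$ the claim holds by genericity. Distinct nodes of a limit level have distinct restrictions to some lower level, so the claim persists at limits. Suppose it holds for $T_\alpha$, where $\alpha\geq1$. Given distinct $m,m'\in K_{\alpha+1}$, Lemma~\ref{lem:ext}(1) provides $s\in T_\alpha$ related to $m$ and not to $m'$. Then $a_s\in a_m\setminus a_{m'}$. Hence the sets $a_u$, for $u\in T_{\alpha+1}$, are nonempty and pairwise disjoint.
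\end{proof}

\begin{lemma}\label{lem:ZF}
$M$ is a transitive model of $\ZF$, and $V\subseteq M\subseteq V[c]$.
\end{lemma}

\begin{proof}
The $M_\theta$ form an increasing chain of inner models of $V[G]$, uniformly definable from $G$ and the predicate for $V$. So $M$ is a transitive class of $V[G]$, closed under the G\"odel operations, and it includes every $V_\alpha$. Let $X\in V[G]$ be a subset of $M$. By Replacement in $V[G]$, we have $X\subseteq M_\theta$ for some $\theta$. Then $X$ is included in a rank-initial segment of $M_\theta$, which is an element of $M$. Now apply Fact~\ref{fact:inner}.
\end{proof}

Here is the key property of the model.

\begin{prop}\label{prop:key}
Let $\alpha$ be an infinite successor ordinal and let $v\in V$ be transitive. If $f\in M$ is a function from a subset of $\Pow^\alpha(v)$ to $A_\alpha$, then the range of $f$ is finite.
\end{prop}

We postpone its proof to the next section, and first deduce the theorems.

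\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ZF}, it remains to rule out $M=V(A)$. Suppose this holds. Let $B=\trcl(\{A\})$, let $\gamma$ be the rank of $B$, and let $\alpha=\gamma+\omega+1$. For some $\xi$ we have $A_\alpha\in L(D)\subseteq M$, where $D=V_\xi\cup B$. By Fact~\ref{fact:LD}, $M$ contains a function from a subset of some $\eta\times D^{<\omega}$ onto $A_\alpha$.

Let $v=V_\xi\cup\eta\cup\omega$. Then $D\cup\eta\cup\omega\subseteq\Pow^\gamma(v)$, so $\eta\times D^{<\omega}\subseteq\Pow^\alpha(v)$. As $A_\alpha$ is infinite, this contradicts Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
(1) Given $\beta$, take an infinite successor ordinal $\alpha\geq\beta$. An injection in $M$ from $A_\alpha$ into $\Pow^\beta(\Ord)$ would take its values in $\Pow^\alpha(\eta)$ for some ordinal $\eta$. Its inverse would contradict Proposition~\ref{prop:key}.

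(2) Let $\Q\in M$ be a poset whose set of conditions has rank $\gamma$, and let $\alpha=\gamma+\omega+1$. Then $\Q\times\omega\subseteq\Pow^\alpha(\omega)$. Given a $\Q$-name $\dot h\in M$, define in $M$ a partial function $f$ from $\Q\times\omega$ to $A_\alpha$ by
\[
f(q,n)=a\iff q\Vdash\text{``$\dot h$ is a function and $\dot h(\check n)=\check a$''}.
\]
Its range is finite by Proposition~\ref{prop:key}. So in any $\Q$-generic extension of $M$, every function from $\omega$ to $A_\alpha$ has finite range. Thus $A_\alpha$ is infinite and Dedekind-finite there.
\end{proof}

\section{Supports (proof of Proposition~\ref{prop:key})}\label{sec:supports}

Fix an infinite ordinal $\theta$. Let $g\subseteq\Col(\omega,\theta)$ be generic over $V[G]$, and put $W=V[g]$.\footnote{As usual, this abbreviates an argument with the forcing relation over $V[G]$. The conclusion that we are after, that a given function in $V[G]$ has finite range, is absolute.} By the product lemma, $G$ is $\P$-generic over $W$. From now on, names and the forcing relation are those of $W$.

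In $W$, let $\Gamma$ be the automorphism group of $\T_{<\theta}$. It acts on $\P$ by $(\sigma p)(\sigma t,n)=p(t,n)$. For a closed set $S\subseteq\T_{<\theta}$, let $\fix(S)\leq\Gamma$ be its pointwise stabilizer. These groups generate a filter, which is closed under conjugation since $\sigma\fix(S)\sigma^{-1}=\fix(\sigma S)$. Let $N$ be the corresponding symmetric extension of $W$, as in Fact~\ref{fact:sym}.

A closed set $S\subseteq\T_{<\theta}$ \textbf{supports} a name or a condition if every member of $\fix(S)$ fixes it. Every name in $\HS$ has a support, and every condition has a support contained in $T_0\cup T_1$. Two automorphisms which agree on a support of an object send that object to the same place.

Induction along Definition~\ref{def:names} gives
\[
\sigma\dot a_x=\dot a_{\sigma x}\qquad(\sigma\in\Gamma,\ x\in\T_{<\theta}).
\]
So each of these names is in $\HS$, and for $\alpha<\theta$ the name $\set{\dot a_t}{t\in T_\alpha}^\bullet$ is fixed by all of $\Gamma$. Hence $\seqq{A_\alpha}{\alpha<\theta}\in N$. Since also $V\subseteq N$, the minimality of $M_\theta$ gives
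\[
M_\theta\subseteq N.
\]

\begin{defn}
Let $N_{<\alpha}$ be the class of all $\dot x^G$ such that $\dot x\in\HS$ has a support contained in $\T_{<\alpha}$.
\end{defn}

The next lemma takes the place of the stabilization of low ranks in \cite{Monro,Bristol,HS}.

\begin{lemma}[Cutting supports]\label{lem:cut}
Let $\alpha\geq2$. If $X\in N$ and $X\subseteq N_{<\alpha}$, then $X\in N_{<\alpha+1}$.
\end{lemma}

\begin{proof}
Let $\dot X\in\HS$ be a name for $X$ with support $S$, and let $S_0=S\cap\T_{<\alpha+1}$. Let $\mathcal Z\in W$ be the set of all names in $\HS$ of rank less than $\delta$ which have a support contained in $\T_{<\alpha}$. Here $\delta$ is chosen, by Replacement in $W[G]$, so that every element of $X$ has a name in $\mathcal Z$. Define
\[
\dot Y=\set{(\sigma p,\sigma\dot z)}{\sigma\in\fix(S_0),\ \dot z\in\mathcal Z,\ p\Vdash\dot z\in\dot X}.
\]
This name is in $\HS$ and is supported by $S_0$. Taking $\sigma$ to be the identity shows that $X\subseteq\dot Y^G$. For the reverse inclusion it suffices to show that $\sigma p\Vdash\sigma\dot z\in\dot X$ for all $\sigma,\dot z,p$ as in the definition of $\dot Y$.

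Since $\alpha\geq2$, some closed set $U\subseteq\T_{<\alpha}$ supports both $\dot z$ and $p$. We claim that
\[
\pi=(\sigma\res U)\cup\mathrm{id}_S
\]
is a partial isomorphism from $U\cup S$ to $\sigma U\cup S$. On the levels $\leq\alpha$ it agrees with $\sigma$, and on the levels $\geq\alpha$ it is the identity. So it is a well-defined bijection preserving sorts and levels, and we only need to check pairs $x,y$ with $|x|<\alpha<|y|$. Neither such a pair nor its image is related by $E$, which joins consecutive levels. As for the order, $\pi y=y$ and $\sigma$ fixes $y\res\alpha\in S_0$, so
\[
x<y\iff x<y\res\alpha\iff\sigma x<y\res\alpha\iff\pi x<\pi y.
\]

By Corollary~\ref{cor:hom}, $\pi$ extends to some $\tau\in\Gamma$. Then $\tau p=\sigma p$, $\tau\dot z=\sigma\dot z$ and $\tau\dot X=\dot X$. Applying $\tau$ to $p\Vdash\dot z\in\dot X$ gives $\sigma p\Vdash\sigma\dot z\in\dot X$.
\end{proof}

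\begin{cor}\label{cor:low}
If $v\in V$ is transitive and $\alpha\geq\omega$, then $N\cap\Pow^\alpha(v)\subseteq N_{<\alpha}$.
\end{cor}

\begin{proof}
By induction, $N\cap\Pow^\beta(v)\subseteq N_{<2+\beta}$ for all $\beta$. For $\beta=0$ use check names, which are supported by $T_0$. The successor step is Lemma~\ref{lem:cut}, and the limit step is immediate. Finally, $2+\alpha=\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Given $\alpha$, $v$ and $f$, choose $\theta>\alpha$ with $f\in M_\theta$, and form $N$ as above. Then $f$ has a name $\dot f\in\HS$, with some support $S$. We show that if $t\in T_\alpha$ and $a_t$ is a value of $f$, then $t\in S$. This suffices, as $S\cap T_\alpha$ is finite.

Suppose that $f(z)=a_t$ with $t\in T_\alpha\setminus S$. By Corollary~\ref{cor:low}, $z$ has a name $\dot z\in\HS$ with a support contained in $\T_{<\alpha}$. Take $p\in G$ forcing that $(\dot z,\dot a_t)\in\dot f$. As $\alpha$ is a successor, $t$ is a child of some node $r$. Let $U\subseteq\T_{<\alpha}$ be a closed set which contains $r$ and supports both $\dot z$ and $p$.

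By Lemma~\ref{lem:ext}(1), $r$ has a child $t'\notin S\cup\{t\}$ which is $E$-related to exactly the same leaves of $S\cup U$ as $t$. Both $t$ and $t'$ lie outside the closed set $S\cup U$, while $r$ lies in it. So the identity on $S\cup U$, together with $t\mapsto t'$, is a partial isomorphism. Extend it to $\sigma\in\Gamma$ by Corollary~\ref{cor:hom}.

Since $\sigma$ fixes $p$, $\dot z$ and $\dot f$, the condition $p$ also forces that $(\dot z,\dot a_{t'})\in\dot f$. Therefore $a_{t'}=f(z)=a_t$, contrary to Lemma~\ref{lem:inj}.
\end{proof}

\end{document}
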